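\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{defi}{Definition}
\newtheorem*{cross}{Cross theorem}
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}
\newtheorem{corL}[thmL]{Corollary}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\R{\mathbb R}\def\P{\mathbb P}\def\Z{\mathbb Z}
\def\db{\bar\partial}\def\ddc{dd^c}\def\eps{\varepsilon}
\def\supp{\operatorname{supp}}\def\dist{\operatorname{dist}}
\newcommand{\sq}[1]{\langle #1\rangle}

\title[A Hartogs theorem along closed positive currents]
{A Hartogs theorem for functions holomorphic\\ along a closed positive current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32D15, 32U40; Secondary 32D10, 32W20}
\keywords{Separate holomorphy, cross theorem, closed positive current, Monge--Amp\`ere measure.}

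\begin{document}

\begin{abstract}
Let $T$ be a closed positive $(1,1)$-current with continuous local potentials on a complex manifold $M$ of dimension $n$, and suppose that $M$ has an exhaustion function $\rho$ with $\ddc\rho<T$. We prove that every continuous function $f$ on the support of $T^{n-1}$ such that $\db(fT^{n-1})=0$ extends holomorphically to $M$. For currents of product type this is the cross theorem for continuous functions, with its exact envelope. In general no product structure is needed. Locally, and with no assumption on $M$, holomorphy along $T^{n-1}$ implies holomorphy near almost every point for the measure $T^n$. We deduce a Hartogs theorem for families of hypersurfaces in which no regularity of $f$ is assumed, and a rigidity theorem for H\'enon maps.
\end{abstract}
\maketitle

\section{Introduction}

This article addresses the question that lies behind the theorem of Hartogs \cite{Ha}: along which families of complex curves does holomorphy imply holomorphy in all variables, and on which domain? We give an answer in terms of the complex Monge--Amp\`ere operator.

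\smallskip
The classical theory treats the coordinate slices of a product. Siciak \cite{Si} found the envelope of holomorphy of a cross in a product of plane domains. Zahariuta \cite{Za} passed to Stein manifolds by means of common bases of Hilbert spaces. Alehyane and Zeriahi \cite{AZ} allowed arbitrary nonpluripolar sets, and mappings into spaces with the Hartogs extension property. V.-A. Nguy\^en \cite{Ng1} then reached products of arbitrary complex manifolds, using holomorphic discs. Later work covers boundary crosses and crosses with singularities; see \cite{Ng2} and the book \cite{JP}. All these results rely on the product structure.

\smallskip
Much less is known without it. Chirka \cite{Ch} extended the theorem of Hartogs to transversal foliations by holomorphic curves, and Journ\'e's lemma \cite{Jo} is a real counterpart. Here the curves fill an open set and are disjoint within each family.

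\smallskip
A second line of work starts from the Hartogs extension theorem across compact sets. Let $u$ be a smooth plurisubharmonic exhaustion of a hyperconvex domain in $\C^n$. Tiba \cite{Ti} showed that functions holomorphic on a connected \emph{neighborhood} of $\supp(\ddc u)^{n-3}$ extend to the domain, and asked about the exponent $n-1$. Lee and Nagata \cite{LN} obtained the exponent $n-2$. These are not theorems on separate holomorphy, since the function is holomorphic in all variables from the start.

\smallskip
We replace the family of curves by the current $T^{n-1}$, where $T=\ddc u$, and separate holomorphy by the equation $\db(fT^{n-1})=0$. The function $f$ lives on the support of the current and is only continuous. The curves may cross in any manner, and the current need not be an average of curves at all (see \cite{Du} for such currents). We show that $f$ extends holomorphically to every relatively compact set $\{u<\psi\}$ with $\psi$ continuous and plurisubharmonic, in a Stein manifold for instance. These sets carry the whole measure $T^n$. Where $T^n=0$ the phenomenon fails, at least for regular potentials.

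\smallskip
The proof uses neither bases nor discs. It has two new ingredients. The first is a differential inequality for a weighted $\db$-energy along a segment of K\"ahler forms. It comes from Siu's $\partial\db$-Bochner formula \cite{Siu}. The idea of differentiating an $L^2$ extremal problem along a family goes back to Berndtsson and Lempert \cite{BL}, who vary the weight. The second ingredient is an approximation theorem for weak solutions of $\db$ on $T^{n-1}$, proved by means of the Aubin--Yau theorem. The $\db$-operator on a positive current was studied by Berndtsson and Sibony \cite{BS}, and the associated Dirichlet spaces are treated in \cite{Vi}.

\smallskip
Section 2 contains the statements and Section 3 some lemmas. The proof of Theorem A occupies Sections 4--7. Section 8 derives the other results and ends with some open questions.

\section{Preliminaries and statement of the main results}

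\subsection{Currents and holomorphy along a current}
Manifolds are second countable and of pure dimension, and $n\ge2$. We put $\ddc=i\partial\db$ and write psh for plurisubharmonic. A current $T$ is called \emph{admissible} if locally $T=\ddc u$ with $u$ continuous and psh. We write $\ddc\rho<T$ if $u-\rho$ is strictly psh. An \emph{exhaustion function} of $M$ is a continuous function $\rho:M\to(-\infty,b)$, $b\le+\infty$, such that $\{\rho\le t\}$ is compact for all $t<b$.

We use the following standard facts; see \cite{BT}, \cite[Chapter III]{De} and \cite{GZ}.
\begin{enumerate}
\item[(P1)] Let $u_1,\dots,u_k$ be continuous psh functions and $R$ a closed positive current. The product $\ddc u_1\wedge\dots\wedge\ddc u_k\wedge R$ is closed and positive. It converges weakly when the $u_i$ converge locally uniformly and $R$ converges weakly. If $R$ is smooth, it has no mass on nowhere dense analytic sets.
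\item[(P2)] Let $u,\psi$ be continuous psh functions on a manifold of dimension $m\geq1$ which carries a strictly psh function. Then $(\ddc u)^m$ has positive mass on every relatively compact component of $\{u<\psi\}$. This is the comparison principle.
\item[(P3)] Let $u$ be continuous and psh near the closure of a ball $B\subset\C^n$. There is a continuous psh function $\psi\ge u$, equal to $u$ outside $B$, with $(\ddc\psi)^n=0$ in $B$. The measure $(\ddc u)^n$ does not charge $B\cap\{u=\psi\}$, because $(\ddc\max(u,\psi))^n\ge 1_{\{u\ge\psi\}}(\ddc u)^n$.
\item[(P4)] (Aubin, Yau \cite{Ya}.) Let $g$ be a K\"ahler form on a compact manifold, $F$ a smooth real function and $\lambda>0$. The equation $(g+\ddc w)^n=e^{\lambda w+F}g^n$ has a smooth solution with $g+\ddc w>0$.
\end{enumerate}

For an admissible current $T$ on a manifold of dimension $n$ we always put
\[ X:=\supp T^{n-1}. \]

\begin{defi}
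A continuous function $f:X\to\C$ is \emph{holomorphic along $T^{n-1}$} if $\db(fT^{n-1})=0$ in the sense of currents.
\end{defi}

This is a local property. For a continuous section of a holomorphic vector bundle we require it of the components in local holomorphic frames. For a continuous mapping into a reduced complex space we require it of the compositions with local holomorphic functions.

\subsection{Motivation}
For $j=1,2$, let $D_j\subset\C^{n_j}$ be a bounded hyperconvex domain and $A_j\subset D_j$ a nonpluripolar compact set whose plurisubharmonic measure $\omega_j$ is continuous. Thus $\omega_j=0$ on $A_j$, $\omega_j\to1$ at $\partial D_j$, and $(\ddc\omega_j)^{n_j}$ is carried by $A_j$.

\begin{cross}[\cite{Si,Za}]
Every separately holomorphic function on $W=(A_1\times D_2)\cup(D_1\times A_2)$ extends holomorphically to $\widehat W=\{\omega_1(z_1)+\omega_2(z_2)<1\}$.
\end{cross}

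The function $u=\omega_1+\omega_2$ is a psh exhaustion of $\widehat W$. For $T=\ddc u$ and $n=n_1+n_2$, the current $T^{n-1}$ is a positive combination of
\[ (\ddc\omega_1)^{n_1}\wedge(\ddc\omega_2)^{n_2-1}\quad\text{and}\quad(\ddc\omega_1)^{n_1-1}\wedge(\ddc\omega_2)^{n_2}. \]
So $X\subset W$, and continuous separately holomorphic functions are holomorphic along $T^{n-1}$. The function $u$ thus encodes both the hypothesis and the envelope.

A different example is $u=\max(0,\operatorname{Im}z_1,\dots,\operatorname{Im}z_n)$. Here $T^n$ is a multiple of Lebesgue measure on $\R^n$, and $T^{n-1}$ is an average of $n+1$ families of half-planes attached to $\R^n$. This is the setting of the edge-of-the-wedge theorem. The question is whether the special form of $u$ matters in these examples.

\subsection{Statement of the results and outline of the proof}

\begin{thmL}
Let $T$ be an admissible current on a complex manifold $M$ of dimension $n$, and let $E\to M$ be a holomorphic vector bundle. Suppose that $M$ has an exhaustion function $\rho$ with $\ddc\rho<T$. Then every continuous section $f$ of $E$ over $X$ which is holomorphic along $T^{n-1}$ is the restriction of a unique holomorphic section $\hat f$ over $M$. If $f$ is a function, then $\hat f(M)=f(X)$.
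\end{thmL}

For compact $M$, the hypothesis holds whenever $T$ lies in a K\"ahler class. No positivity of $E$ is required.

\begin{corL}
Let $M$ carry a smooth strictly psh function. Let $u,\psi$ be continuous psh functions with $U=\{u<\psi\}\Subset M$, and put $T=\ddc u$. Then every continuous function on $X\cap U$ which is holomorphic along $T^{n-1}$ extends uniquely to a holomorphic function on $U$. If $u$ is an exhaustion function, the same holds with $U=M$.
\end{corL}

This contains the cross theorem for continuous functions. Continuity is what links the different branches of $X$. On the cross with $A_1=A_2=[0,1]\subset\C$, the function equal to $0$ on $A_1\times D_2$ and to $1$ elsewhere also solves $\db(fT)=0$.

Locally, the phenomenon is governed by the Monge--Amp\`ere measure.

\begin{thmL}
Let $T$ be an admissible current on any complex manifold of dimension $n$.

1) There is a set $A\subset X$ of full $T^n$-measure with the following property. Every continuous mapping from $X$ into any reduced complex space which is holomorphic along $T^{n-1}$ agrees, near each point of $A$, with a holomorphic mapping.

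2) Suppose that $T=\ddc u$ and $T^n=0$ near a point $x\in X$. Assume that $u$ is of class $C^2$, or that $n=2$ and $u$ is of class $C^1$. Then the functions $\partial u/\partial z_k$ are holomorphic along $T^{n-1}$ near $x$, and the restriction of one of them to $X$ has no holomorphic extension near $x$.
\end{thmL}

When $T$ is an average of hypersurfaces, all regularity assumptions on $f$ can be dropped, as in the theorem of Hartogs.

\begin{thmL}
Let $M$ be a Stein manifold of dimension $n$. Let $S\subset\mathcal O(M)$ be a compact set such that $ds\neq0$ on $H_s:=\{s=0\}$ for each $s\in S$. Let $\mu$ be a probability measure on $S$ such that $u=\int\log|s|\,d\mu(s)$ is finite and continuous. Let $\psi$ be a continuous psh function with $U=\{u<\psi\}\Subset M$. If $f:\bigcup_{s\in S}H_s\to\C$ is any function whose restriction to each $H_s$ is holomorphic, then there is a unique $\hat f\in\mathcal O(U)$ with $\hat f=f$ on $U\cap\bigcup_{s\in S} H_s$.
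\end{thmL}

\begin{corL}
Let $\mathcal H$ be a compact family of affine complex hyperplanes of $\C^n$. Suppose that it carries a probability measure $\mu$ such that, for some $C,\eps>0$,
\[ \mu\{H:\ \dist(z,H)<r\}\le Cr^\eps,\qquad z\in\C^n,\ r>0, \]
and that the members of $\supp\mu$ are not all parallel to one line. Then every function which is holomorphic on each member of $\mathcal H$ is the restriction of an entire function.
\end{corL}

For example, take the lines $z_2=tz_1+p(t)$ in $\C^2$. Here $p$ is a real $C^2$ function with $p''>0$, and $t$ runs over a compact subset of $\R$ of positive Hausdorff dimension. A Frostman measure satisfies the hypothesis, because the real part of $tz_1+p(t)-z_2$ is uniformly convex in $t$. This is a single family of lines, no three of which are concurrent.

Finally, let $P$ be a H\'enon map of $\C^2$, with Green functions $G^\pm$ and Julia sets $J^\pm=\supp\ddc G^\pm$. Let $\xi^\pm:\C\to J^\pm$ be nonconstant holomorphic maps, for instance the stable and unstable manifolds of one saddle point. No hyperbolicity is assumed.

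\begin{corL}
A continuous function $f$ on $J^+\cup J^-$ such that $f\circ\xi^+$ and $f\circ\xi^-$ are holomorphic is the restriction of an entire function.

Let $\tilde P$ be another H\'enon map and $\Phi:J^+\cup J^-\to\tilde J^+\cup\tilde J^-$ a homeomorphism such that $\Phi(J^\pm)\subset\tilde J^\pm$ and $\Phi\circ\xi^\pm$ are holomorphic. Then $\Phi$ extends to a holomorphic automorphism of $\C^2$.
\end{corL}

If $\Phi$ conjugates $P$ to $\tilde P$, this automorphism is polynomial, by the theorem of Cantat and Dujardin \cite{CD}.

\smallskip
The proof of Theorem A has four parts. Part 1 concerns smooth K\"ahler forms $\alpha$ and $\omega$. It shows that a function with small weighted $\db$-energy along $\alpha^{n-1}$ is close to a function with small weighted $\db$-energy along $\omega^{n-1}$. The constant depends only on $n$, so $\alpha$ may degenerate to $T$. Part 2 approximates a cut-off of $f$ by smooth functions whose $\db$ converges along $T^{n-1}$. Part 3 combines the two and proves Corollary B in a ball. Part 4 passes to $M$ through the sublevel sets of $\rho$.

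\section{Preparatory results}

For a $(0,1)$-form $\gamma$ we put $\sq\gamma:=i\bar\gamma\wedge\gamma\ge0$. If $R$ is a closed positive current of bidegree $(n-1,n-1)$, then $\|\gamma\|_R^2:=\int\sq\gamma\wedge R$ defines a Hilbert seminorm.

\subsection{Two weighted inequalities}
Both are classical. Let $\Phi$ be a smooth real function and put $D:=\partial+\partial\Phi\wedge\cdot\,$.

\begin{lem}\label{carleman}
Let $R$ be a smooth closed positive $(n-1,n-1)$-form and $G$ a smooth function with compact support. Then
\[ \int|G|^2e^\Phi\,\ddc\Phi\wedge R\le\int e^\Phi\sq{\db G}\wedge R. \]
\end{lem}
\begin{proof}
We have
\[ i\partial\big(e^\Phi\bar G\,\db G\big)+i\db\big(e^\Phi\bar G\,DG\big)
=e^\Phi\big(\sq{\db G}-iDG\wedge\overline{DG}-|G|^2\ddc\Phi\big). \]
Multiply by $R$ and apply Stokes' theorem.
\end{proof}

\begin{lem}\label{bochner}
Let $g$ be a K\"ahler form on a compact manifold and $\gamma$ a smooth $\db$-closed $(0,1)$-form. Define $\lambda$ by $iD\gamma\wedge g^{n-1}=\lambda g^n$. Then
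\[ \int e^\Phi\sq\gamma\wedge\ddc\Phi\wedge g^{n-2}\le\int|\lambda|^2e^\Phi g^n. \]
\end{lem}
\begin{proof}
Since $\db\gamma=0$, we have $\partial\overline{D\gamma}=\partial\db\Phi\wedge\bar\gamma$. Hence
\[ \partial\big(e^\Phi\gamma\wedge\overline{D\gamma}\big)=e^\Phi\big(D\gamma\wedge\overline{D\gamma}-\sq\gamma\wedge\ddc\Phi\big). \]
By Stokes' theorem, the left side of the inequality equals $\int e^\Phi\theta\wedge\bar\theta\wedge g^{n-2}$, where $\theta=iD\gamma$. Write $\theta=\lambda g+\theta_0$ with $\theta_0\wedge g^{n-1}=0$. The pointwise Hodge--Riemann relation gives $\theta_0\wedge\bar\theta_0\wedge g^{n-2}\le0$. Therefore $\theta\wedge\bar\theta\wedge g^{n-2}\le|\lambda|^2g^n$.
\end{proof}

\subsection{A uniqueness lemma}

\begin{lem}\label{unique}
Let $T$ be admissible.

1) A holomorphic function on a connected open set which meets $X$ is determined by its values on $X$.

2) If $u,\psi,U$ are as in Corollary B, every component of $U$ meets $X$.

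3) If $M,\rho$ are as in Theorem A, every component of $\{\rho<t\}$ meets $X$.
\end{lem}
\begin{proof}
By (P1), the trace measure of $T^{n-1}$ charges no nowhere dense analytic set. This gives 1). Part 2) follows from (P2), since $T^n$ is carried by $X$.

For 3), let $y$ be a minimum point of $\rho$ in the component. Take a small coordinate ball centered at $y$ in which $T=\ddc u$. For small $\eps>0$ the function $\psi=u-\rho+\rho(y)-\eps|z|^2+\delta$ is psh. For small $\delta>0$ the set $\{u<\psi\}$ contains $y$ and is relatively compact in the ball. Now apply 2).
\end{proof}

\section{Part 1 of the proof of Theorem A: the main inequality}

\begin{prop}\label{main}
Let $\alpha$ and $\omega=\alpha+\ddc\varphi$ be K\"ahler forms on a compact manifold $Y$ of dimension $n$, and let $N\ge1$. For every $h\in C^\infty(Y)$ there is $F\in C^\infty(Y)$ such that
\[ \int\Big(\sq{\db F}\wedge(\alpha+\omega)^{n-1}+|F-h|^2\alpha^n\Big)e^{N\varphi}
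\le e^{n-1}\int\sq{\db h}\wedge\alpha^{n-1}\,e^{N\varphi}. \]
\end{prop}
\begin{proof}
For $0\le t\le1$ put $g_t=\alpha+t\omega$ and
\[ Q_t(F):=\int\Big(\sq{\db F}\wedge g_t^{n-1}+|F-h|^2\alpha^n\Big)e^{N\varphi},\qquad m(t):=\inf_F Q_t(F). \]
The right side of the desired inequality is $e^{n-1}Q_0(h)$. So it suffices to show that the infimum is attained by a smooth function and that $m(1)\le e^{n-1}m(0)$.

On a compact K\"ahler manifold, $\partial F$ and $\db F$ have the same $L^2$ norm. Thus $Q_t$ is coercive on $W^{1,2}(Y)$ and has a minimizer $F_t$. With $\Phi=N\varphi$ and $\gamma=\db F_t$, its Euler--Lagrange equation is
\[ iD\gamma\wedge g_t^{n-1}=(F_t-h)\,\alpha^n. \]
This equation is elliptic, so $F_t$ is smooth. Apply Lemma \ref{bochner} to $g_t$. Since $\alpha^n\le g_t^n$, we have $|\lambda|^2g_t^n\le|F_t-h|^2\alpha^n$. Hence
\[ N\int\sq\gamma\wedge(\omega-\alpha)\wedge g_t^{n-2}\,e^{N\varphi}\le\int|F_t-h|^2\alpha^n\,e^{N\varphi}. \]
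Using $\alpha\le g_t$ and $N\ge1$, we obtain
\begin{equation}\label{deriv}
\int\sq\gamma\wedge\omega\wedge g_t^{n-2}\,e^{N\varphi}\le Q_t(F_t)=m(t).
\end{equation}
The derivative of $s\mapsto Q_s(F_t)$ at $s=t$ is $n-1$ times the left side of \eqref{deriv}. As $m(s)\le Q_s(F_t)$, it follows that
\[ \limsup_{s\downarrow t}\frac{m(s)-m(t)}{s-t}\le(n-1)\,m(t),\qquad 0\le t<1. \]
The function $m$ is continuous. Indeed, if $\omega\le a\alpha$, then $Q_t\le Q_s\le(1+a(s-t))^{n-1}Q_t$ for $t\le s$. Gronwall's lemma now gives $m(1)\le e^{n-1}m(0)$.
\end{proof}

\section{Part 2 of the proof of Theorem A: approximation of weak solutions}

In this section $Y$ is a compact complex torus of dimension $n$ with a flat K\"ahler form $\omega_0$, and $T=\omega_0+\ddc\phi\ge0$ with $\phi$ continuous. The convolutions $\phi_\delta$ converge uniformly to $\phi$ as $\delta\to0$, and $\omega_0+\ddc\phi_\delta\ge0$.

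\begin{prop}\label{approx}
Let $h$ be a continuous function and $\beta$ a continuous $(0,1)$-form on $Y$ such that $\db(hT^{n-1})=\beta\wedge T^{n-1}$. Then there is a uniformly bounded sequence $h_j\in C^\infty(Y)$ with
\[ \int|h_j-h|^2\,T^{n-1}\wedge\omega_0\to0\qquad\text{and}\qquad\|\db h_j-\beta\|_{T^{n-1}}\to0. \]
\end{prop}

The natural attempt is to smooth $h$ by the resolvent of the Laplacian of a K\"ahler form close to $T$. But the hypothesis involves $T^{n-1}$ itself, and linear theory does not allow us to pass from one current to the other. We therefore use a Monge--Amp\`ere equation in place of the resolvent. Its solution is quasi-psh, with bounds that do not depend on the approximation of $T$.

\begin{lem}\label{resolvent}
Let $h$ be a real continuous function on $Y$. Suppose that for some $C_0$ and all smooth real $v$,
\begin{equation}\label{weak}
\Big|\int h\,\ddc v\wedge T^{n-1}\Big|\le C_0\|\db v\|_{T^{n-1}}.
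\end{equation}
Then there is a constant $C$ such that for each $\theta\in(0,1)$ some smooth real function $v$ satisfies
\[ |v|\le C,\qquad\|\db v\|_{T^{n-1}}\le C,\qquad\int|v-h|^2\,T^{n-1}\wedge\omega_0\le C\theta^2. \]
\end{lem}
\begin{proof}
Below, $C$ denotes constants depending only on $Y,\omega_0,C_0$ and $K:=\max|h|+1$.

\smallskip
\noindent{\bf Step 1:} {\it Definition of $v$.}
Choose a smooth real $h_0$ with $|h-h_0|\le\theta$. Then choose $\eps\in(0,1)$ with $\eps\sq{\db h_0}\le\omega_0$, and put $\tau=\theta^2\eps$. Choose a smooth real $k$ with $|h-k|\le\sqrt\tau$. Let $0<\kappa\le1/(4K)$ be a constant to be fixed in Step 4. For $\delta>0$ put
\[ \alpha=\omega_0+\ddc\phi_\delta,\qquad g=\alpha+\eps\omega_0. \]
By (P4) there is a smooth real $v$, depending on $\delta$, such that
\[ g':=g+\kappa\tau\,\ddc v>0,\qquad (g')^n=e^{s}g^n,\qquad\text{where } s:=\kappa(v-k). \]
The maximum principle gives $|v|\le K$, so $|s|\le1/2$. Put
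\[ \mathcal E:=\|\db v\|^2_{g^{n-1}}=-\int v\,\ddc v\wedge g^{n-1},\qquad\mathcal Y:=\frac1\tau\int(v-k)^2g^n. \]

\smallskip
\noindent{\bf Step 2:} {\it Comparison of $\alpha$ with $T$.}
We claim that as $\delta\to0$, the other parameters being fixed,
\begin{equation}\label{transfer}
\int a\,\ddc v\wedge(\alpha^{n-1}-T^{n-1})\to0\quad\text{for } a=v\text{ and } a=h,
\end{equation}
\begin{equation}\label{transfer2}
\int(v-k)^2\,\omega_0\wedge(\alpha^{n-1}-T^{n-1})\to0.
\end{equation}
Write $\alpha^{n-1}-T^{n-1}=\ddc(\phi_\delta-\phi)\wedge R$, where $R=\sum_{l=0}^{n-2}\alpha^l\wedge T^{n-2-l}$. The form $\ddc v=(g'-g)/\kappa\tau$ is a difference of closed positive forms whose cohomology classes do not depend on $\delta$. The same is true of $\ddc a$ for a fixed smooth real $a$. All products of such forms with $R$, $\alpha^{n-1}$ or $T^{n-1}$ therefore have bounded mass.

If $a=v$ or $a$ is a fixed smooth function, the integral in \eqref{transfer} equals $\int(\phi_\delta-\phi)\,\ddc a\wedge\ddc v\wedge R$, which tends to $0$. The case $a=h$ follows by uniform approximation. For \eqref{transfer2}, put $w=v-k$. The measure
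\[ \ddc w^2\wedge\omega_0\wedge R=2\big(w\,\ddc w+\sq{\db w}\big)\wedge\omega_0\wedge R \]
has bounded mass. Indeed, its first term has bounded mass, its second term is positive, and its integral is zero. Integrating by parts again gives \eqref{transfer2}.

\smallskip
\noindent{\bf Step 3:} {\it The equation is almost linear.}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $g'$ with respect to $g$, and put $b=\sum_i(\lambda_i-1-\log\lambda_i)\ge0$. Since $\sum\log\lambda_i=s$,
\begin{equation}\label{trace}
n\kappa\tau\,\ddc v\wedge g^{n-1}=(s+b)\,g^n.
\end{equation}
Integrate \eqref{trace} and use $\int e^sg^n=\int g^n$. We get
\begin{equation}\label{defect}
\int b\,g^n=\int(e^s-1-s)\,g^n\le\int s^2g^n=\kappa^2\tau\,\mathcal Y.
\end{equation}
Moreover $|\lambda_i-1|\le C(\sqrt b+b)$, so that
\begin{equation}\label{hessian}
-C(\sqrt b+b)\,g\le\kappa\tau\,\ddc v\le C(\sqrt b+b)\,g.
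\end{equation}

\smallskip
\noindent{\bf Step 4:} {\it The energy estimate.}
By \eqref{trace} and \eqref{defect},
\[ \int(v-k)\,\ddc v\wedge g^{n-1}\ge(1-2K\kappa)\frac{\mathcal Y}n\ge\frac{\mathcal Y}{2n}. \]
Put $Q=g^{n-1}-\alpha^{n-1}$. This form is closed and $0\le Q\le g^{n-1}$. By cohomology, $\int Q\wedge\omega_0\le\int Q\wedge g\le C\eps$. We have
\[ \mathcal E+\frac{\mathcal Y}{2n}\le-\int k\,\ddc v\wedge g^{n-1}=-(I_1+I_2+I_3+I_4), \]
where
\begin{align*}
I_1&=\int(k-h)\,\ddc v\wedge g^{n-1},&I_2&=\int(h-h_0)\,\ddc v\wedge Q,\\
I_3&=\int h_0\,\ddc v\wedge Q,&I_4&=\int h\,\ddc v\wedge\alpha^{n-1}.
\end{align*}
By \eqref{trace}, \eqref{defect} and the Cauchy--Schwarz inequality,
\[ |I_1|\le\frac{\sqrt\tau}{\kappa\tau}\int(|s|+b)\,g^n\le C\sqrt{\mathcal Y}+\kappa\mathcal Y. \]
By \eqref{hessian}, \eqref{defect} and $\tau=\theta^2\eps$,
\[ |I_2|\le\frac{C\theta}{\kappa\tau}\int(\sqrt b+b)\,g\wedge Q
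\le\frac{C\theta}{\kappa\tau}\Big(\kappa\sqrt{\tau\mathcal Y}\sqrt\eps+\kappa^2\tau\mathcal Y\Big)\le C\sqrt{\mathcal Y}+C\kappa\mathcal Y. \]
Integration by parts and the choice of $\eps$ give
\[ |I_3|\le\|\db h_0\|_Q\,\|\db v\|_Q\le C\sqrt{\mathcal E}. \]
For small $\delta$, \eqref{transfer} with $a=v$ gives $\|\db v\|_{T^{n-1}}^2\le\mathcal E+1$. Then \eqref{transfer} with $a=h$ and \eqref{weak} give $|I_4|\le C(1+\sqrt{\mathcal E})$.

None of these constants depends on $\kappa$. Fix $\kappa$ so small that the terms in $\kappa\mathcal Y$ add up to at most $\mathcal Y/4n$. For small $\delta$ we then have $\mathcal E+\mathcal Y\le C$, and so $\|\db v\|_{T^{n-1}}\le C$. Since $g^n\ge\eps\,\alpha^{n-1}\wedge\omega_0$,
\[ \int(v-k)^2\,\alpha^{n-1}\wedge\omega_0\le\frac{\tau\mathcal Y}\eps\le C\theta^2. \]
The last assertion of the lemma follows from \eqref{transfer2} and $|h-k|\le\theta$.
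\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
The hypothesis says that for every smooth $(0,1)$-form $\eta$,
\begin{equation}\label{test}
\int i\bar\eta\wedge\beta\wedge T^{n-1}=\int h\,i\db\bar\eta\wedge T^{n-1}.
\end{equation}
Taking $\eta=\db v$ with $v$ real, we see that the real and imaginary parts of $h$ satisfy \eqref{weak}. Lemma \ref{resolvent} gives uniformly bounded smooth functions $v_j$ such that $v_j\to h$ in $L^2(T^{n-1}\wedge\omega_0)$ and $\|\db v_j\|_{T^{n-1}}$ is bounded.

The identity \eqref{test} also holds with $(v_j,\db v_j)$ in place of $(h,\beta)$. Hence $\db v_j\to\beta$ weakly in the Hilbert space obtained by completing the smooth $(0,1)$-forms for $\|\cdot\|_{T^{n-1}}$. By Mazur's lemma, suitable convex combinations $h_j$ of $v_j,v_{j+1},\dots$ have the required properties.
\end{proof}

\section{Part 3 of the proof of Theorem A: the case of a ball}

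\begin{prop}\label{ball}
Let $u,\psi$ be continuous psh functions on a ball $B\subset\C^n$ with $U=\{u<\psi\}\Subset B$, and put $T=\ddc u$. Every continuous function $f$ on $X\cap U$ which is holomorphic along $T^{n-1}$ extends uniquely to a holomorphic function on $U$.
\end{prop}
\begin{proof}
Uniqueness follows from Lemma \ref{unique}. By the same lemma, it suffices to extend $f$ to $\{u<\psi-3c\}$ for each $c>0$. Fix $c$, and extend $f$ continuously to $U$.

\smallskip
\noindent{\bf Step 1:} {\it Passage to a torus.}
We may assume that $B$ is the unit ball and that $U\subset\{|z|<r_1\}$, where $r_1<r_2<r_3<1$. Put $q=a(|z|^2-r_2^2)$. For large $a$ we have $q<\min(u,\psi)$ on $\{|z|\le r_1\}$ and $q>\max(u,\psi)$ near $\{|z|=r_3\}$. View $B$ as a subset of $Y=\C^n/(3\Z+3i\Z)^n$, with the flat form $\omega_0=\ddc q$. Define
\[ \phi=\max(u,q)-q,\qquad\xi=\max(\psi,q)-q \]
on $\{|z|<r_3\}$, and $\phi=\xi=0$ elsewhere. These functions are continuous and $\omega_0$-psh on $Y$. We have $\{\phi<\xi\}=U$, and $\xi-\phi=\psi-u$ on $U$. The current $\omega_0+\ddc\phi$ equals $T$ on $U$, and we denote it by $T$ on all of $Y$.

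By convolution, choose a smooth $\xi'$ with $\xi-3c<\xi'<\xi-2c$ such that $\omega:=\omega_0+\ddc\xi'$ is K\"ahler. Put $\varphi=\xi'-\phi$ and $V=\{\varphi>0\}$. Then $\{u<\psi-3c\}\subset V\Subset U$.

Let $\chi\in C_c^\infty(U)$ be equal to $1$ near $\{\xi-\phi\ge c\}$. Put $h=\chi f$ and $\beta=f\db\chi$. Then $\db(hT^{n-1})=\beta\wedge T^{n-1}$ on $Y$, $h=f$ on $V$, and $\varphi\le-c$ on $\supp\beta$.

\smallskip
\noindent{\bf Step 2:} {\it Smooth data.}
From now on, $C$ denotes constants independent of $j$ and $N$. Let $h_j$ be given by Proposition \ref{approx}. After passing to a subsequence we have
\[ \|\db h_j-\beta\|^2_{T^{n-1}}\le e^{-j(c+\max|\varphi|)}. \]
Therefore $\int\sq{\db h_j}\wedge T^{n-1}e^{N\varphi}\le Ce^{-cN}$ for $1\le N\le j$.

Choose a smooth $\phi_j$ with $|\phi_j-\phi|\le1/j$ such that $\alpha_j:=\omega_0+\ddc\phi_j$ is K\"ahler. Put $\varphi_j=\xi'-\phi_j$ and $g_j=\alpha_j+\omega$. By (P1), we can take $\phi_j$ so close to $\phi$ that
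\begin{equation}\label{data1}
\int\sq{\db h_j}\wedge\alpha_j^{n-1}\,e^{N\varphi_j}\le Ce^{-cN},\qquad1\le N\le j,
\end{equation}
\begin{equation}\label{data2}
\int|h_j-h|^2\,\alpha_j^{n-1}\wedge\omega\to0\qquad\text{as } j\to\infty.
\end{equation}
As $\omega=\alpha_j+\ddc\varphi_j$, Proposition \ref{main} gives smooth functions $F_{j,N}$, $1\le N\le j$, such that
\begin{equation}\label{FjN}
\int\Big(\sq{\db F_{j,N}}\wedge g_j^{n-1}+|F_{j,N}-h_j|^2\alpha_j^n\Big)e^{N\varphi_j}\le Ce^{-cN}.
\end{equation}
Note that $e^{N\varphi_j}\ge e^{-1}$ on $V$ for $N\le j$.

\smallskip
\noindent{\bf Step 3:} {\it The functions $F_j:=F_{j,j}$ are bounded in $L^2(V)$.}
Apply Lemma \ref{carleman} with $\Phi=N\varphi_j$ and $R=\alpha_j^k\wedge\omega^{n-1-k}$, where $0\le k\le n-1$. For every smooth $G$ it gives
\begin{equation}\label{chain}
\int|G|^2\,\omega\wedge R\,e^{N\varphi_j}\le\int\big(|G|^2\alpha_j+\sq{\db G}\big)\wedge R\,e^{N\varphi_j}.
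\end{equation}
Adding these inequalities over $k$, we obtain
\begin{equation}\label{chain2}
\int|G|^2\omega^n\,e^{N\varphi_j}\le\int\Big(|G|^2\alpha_j^n+\sq{\db G}\wedge g_j^{n-1}\Big)e^{N\varphi_j}.
\end{equation}
Take $G=F_{j,N+1}-F_{j,N}$ with $N<j$. Since $e^{N\varphi_j}\le Ce^{(N+1)\varphi_j}$, the right side of \eqref{chain2} is at most $Ce^{-cN}$ by \eqref{FjN}. Hence
\[ \|F_{j,N+1}-F_{j,N}\|_{L^2(V,\omega^n)}\le Ce^{-cN/2}. \]
Next take $G=F_{j,1}$ and $N=1$. The $h_j$ are uniformly bounded and $\int\alpha_j^n=\int\omega_0^n$. So \eqref{FjN} and \eqref{chain2} give $\|F_{j,1}\|_{L^2(V,\omega^n)}\le C$. Summing over $N$ completes this step.

\smallskip
\noindent{\bf Step 4:} {\it Passage to the limit.}
By \eqref{FjN} with $N=j$,
\begin{equation}\label{small}
\int_V\sq{\db F_j}\wedge g_j^{n-1}\to0.
\end{equation}
In particular $\db F_j\to0$ in $L^2(V)$. Thus $F_j$ is bounded in $W^{1,2}_{\rm loc}(V)$, and a subsequence converges in $L^2_{\rm loc}(V)$ to a holomorphic function $F$. We keep only this subsequence. It remains to show that $F=f$ on $X\cap V$.

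We claim that for $0\le k\le n-1$ and every compact set $L\subset V$,
\begin{equation}\label{induct}
\int_L|F_j-F|^2\,\alpha_j^k\wedge\omega^{n-k}\to0.
\end{equation}
This holds for $k=0$. Assume it for some $k<n-1$, and let $\zeta\in C_c^\infty(V)$. Apply Lemma \ref{carleman} on $V$ with $G=\zeta(F_j-F)$, $R=\alpha_j^k\wedge\omega^{n-1-k}$ and $\Phi=q+\phi_j$. This weight is uniformly bounded and $\ddc\Phi=\alpha_j$. Therefore
\[ \int|G|^2\,\alpha_j\wedge R\le C_\zeta\int_V\sq{\db F_j}\wedge R+C_\zeta\int_{\supp\zeta}|F_j-F|^2\,\omega\wedge R. \]
The right side tends to $0$ by \eqref{small} and the induction hypothesis. This proves \eqref{induct}.

Now use \eqref{chain} with $k=n-1$, $N=j$ and $G=F_j-h_j$. Together with \eqref{data1} and \eqref{FjN}, it gives
\[ \int_V|F_j-h_j|^2\,\alpha_j^{n-1}\wedge\omega\le Ce^{-cj}. \]
Combining this with \eqref{data2} and \eqref{induct}, we get $\int_L|F-f|^2\alpha_j^{n-1}\wedge\omega\to0$ for every compact $L\subset V$. By (P1), $F=f$ almost everywhere in $V$ for $T^{n-1}\wedge\omega$. Both functions are continuous, so $F=f$ on $X\cap V$.
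\end{proof}

\section{Part 4: Completion of the proof of Theorem A}

Let $\rho$ take values in $(-\infty,b)$, and put $M_t=\{\rho<t\}$. By Lemma \ref{unique}, $f$ has at most one holomorphic extension to each $M_t$. Hence there is a largest $t\in[\min\rho,b]$ such that an extension $\hat f$ exists on $M_t$. Suppose that $t<b$. We shall extend $f$ to $M_{t+\delta}$ for some $\delta>0$, which is a contradiction.

\smallskip
\noindent{\bf Step 1:} {\it A modified current.}
Fix $t_1\in(t,b)$ and put $K=\{\rho\le t_1\}$. Let $d$ be the distance of a Hermitian metric on $M$. By compactness there are $\eps,r>0$ with the following property. Every $y\in K$ has a coordinate ball $B_y\supset\{d(y,\cdot)<2r\}$ on which
\begin{itemize}
\item $E$ is trivial and $T$ has a continuous potential $u$;
\item $q_y:=\eps\,d(y,\cdot)^2$ is smooth and $u-\rho-q_y$ is psh.
\end{itemize}
Choose $\delta>0$ with $t+\delta\le t_1$ and $2\delta\le\eps r^2$. Put
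\[ \rho'=\max(\rho,t-\delta),\qquad T'=T+\ddc(\rho'-\rho),\qquad X'=\supp(T')^{n-1}. \]
The current $T'$ is admissible, with local potential $u'=\max(u,\,u-\rho+t-\delta)$. It equals $T$ on $\{\rho>t-\delta\}$.

Define $f'$ on $X'$ by $f'=\hat f$ on $X'\cap M_t$ and $f'=f$ on $X'\cap\{\rho>t-\delta\}$. The two definitions agree on the overlap. The section $f'$ is continuous and holomorphic along $(T')^{n-1}$, because this holds on each of the two open sets.

\smallskip
\noindent{\bf Step 2:} {\it Local extensions.}
For $y\in K$ and $s\le t+\delta$ put
\[ U_{y,s}=\{\rho'+q_y<s\}\subset\{d(y,\cdot)<r\}\Subset B_y. \]
In $B_y$ this set is $\{u'<\psi\}$, where $\psi=u-\rho-q_y+s$ is psh. By Proposition \ref{ball}, $f'$ has a unique holomorphic extension to each $U_{y,s}$. Let $F_y$ be the extension to $U_y:=U_{y,t+\delta}$. If $y\in M_{t+\delta}$, then $y\in U_y$, and we put $F(y):=F_y(y)$.

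\smallskip
\noindent{\bf Step 3:} {\it Gluing.}
Let $y\in M_{t+\delta}$ and $\rho'(y)<s<t+\delta$. For $y'$ close to $y$ we have $y'\in U_{y',s}\subset U_y\cap U_{y'}$. By uniqueness, $F_y=F_{y'}$ on $U_{y',s}$. Thus $F=F_y$ near $y$. So $F$ is holomorphic on $M_{t+\delta}$ and equals $f'$ on $X'\cap M_{t+\delta}$.

If $y\in M_t$, choose $\rho'(y)<s<t$. Then $U_{y,s}\subset M_t$, and uniqueness gives $F_y=\hat f$ on $U_{y,s}$. Hence $F=\hat f$ on $M_t$. It follows that $F=f$ on $X\cap M_{t+\delta}$, which is the desired contradiction.

\smallskip
For the last assertion we argue as in \cite[Section 7.2]{Ng1}. If $a\notin f(X)$, then $1/(\hat f-a)$ is holomorphic near $X$. Its restriction to $X$ therefore has a holomorphic extension $G$ to $M$. By uniqueness $(\hat f-a)G=1$, so $a\notin\hat f(M)$. This completes the proof of Theorem A. \hfill$\square$

\section{Proofs of the other results}

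\subsection{Proof of Corollary B}
Let $\eta$ be smooth and strictly psh, with $0\le\eta\le1$ on $\overline U$. For $\eps>0$ put $\rho=u-\psi-\eps\eta$ and $U_\eps=\{x\in U:\rho(x)<-2\eps\}$. Then $\rho$ is an exhaustion function of $U_\eps$ and $\ddc\rho<T$. So Theorem A applies to $U_\eps$. These sets increase to $U$ as $\eps\downarrow0$, and the extensions agree by uniqueness. If $u$ is an exhaustion function, take for $\psi$ a sequence of constants. \hfill$\square$

\subsection{Proof of Theorem C}
1) Take a countable basis of coordinate balls $B$, each relatively compact in a larger coordinate ball on which $T=\ddc u$. Let $\psi_B$ be given by (P3), and put $U_B=\{u<\psi_B\}$. Then
\[ A:=X\setminus\bigcup_B(B\setminus U_B) \]
has full $T^n$-measure.

Let $x\in A$, and let $f:X\to Z$ be as in the statement. Choose $B\ni x$ so small that $f(X\cap B)$ lies in an open subset of $Z$ embedded as an analytic subset of a domain in $\C^m$. By Proposition \ref{ball}, $f$ extends to a holomorphic mapping $U_B\to\C^m$, and $x\in U_B$. Compose this mapping with local equations of $Z$ at $f(x)$. The resulting functions vanish on $X$ near $x$, hence identically near $x$ by Lemma \ref{unique}. So the extension takes values in $Z$ near $x$.

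2) Put $u_k=\partial u/\partial z_k$. For smooth $u$ we have $i\db u_k=\iota_{\partial/\partial z_k}T$, and so
\[ i\db(u_kT^{n-1})=\tfrac1n\,\iota_{\partial/\partial z_k}T^n. \]
By convolution and (P1), this identity holds for $u\in C^1$. Thus each $u_k$ is holomorphic along $T^{n-1}$ where $T^n=0$.

Suppose that $u_k=F_k$ on $X$ near $x$ for all $k$, with $F_k$ holomorphic. If $u\in C^2$, the open set $\{T^{n-1}\ne0\}$ is dense in $X$. On this set, near $x$, we get $\db u_k=0$ for all $k$, so $T=0$. This is absurd. If $n=2$, then $u$ is pluriharmonic off $X$, so $u_k-F_k$ is holomorphic off its zero set. By Rad\'o's theorem it is holomorphic. Then $T=0$ near $x$, which contradicts $x\in X$. \hfill$\square$

\subsection{Proof of Theorem D}
Put $S_k=\{s\in S:\ |f|\le k\text{ on }H_s\cap U\}$. These sets increase to $S$. They need not be measurable, so we work with their closures. Put $X_k=\bigcup_{s\in\overline{S_k}}H_s$.

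\smallskip
\noindent{\bf Step 1:} {\it $f$ is continuous on $X_k\cap U$.}
Let $s_j\in S_k$ converge to $s$. Locally, $H_{s_j}$ is a graph over $H_s$ which converges to $H_s$. By Montel's theorem, a subsequence of the restrictions $f|_{H_{s_j}}$ converges, in these local parametrizations, to a holomorphic function $\tilde f$ on $H_s\cap U$. We claim that $\tilde f=f$ on each component $\Gamma$ of $H_s\cap U$.

Let $s'\in S$ with $s'|_\Gamma\not\equiv0$, and let $x\in\Gamma\cap H_{s'}$. By Hurwitz's theorem there are points $x_j\in H_{s_j}\cap H_{s'}$ converging to $x$. As $f$ is continuous on $H_{s'}$, we get $\tilde f(x)=\lim f(x_j)=f(x)$. Since $u$ is finite, $s'|_\Gamma\not\equiv0$ for $\mu$-almost every $s'$. So for almost every $s'$, the function $\log|s'|$ is pluriharmonic on $\Gamma\setminus\{\tilde f=f\}$.

If $\tilde f\not\equiv f$ on $\Gamma$, then $u|_\Gamma$ is therefore pluriharmonic outside a proper analytic subset. Being continuous, it is pluriharmonic on $\Gamma$. This contradicts (P2) on $H_s$, and the claim follows.

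Thus $f(x_j)\to f(x)$ whenever $s_j\in S_k$ converges, $x_j\in H_{s_j}$ and $x_j\to x\in U$. A diagonal argument gives the same conclusion for $s_j\in\overline{S_k}$. Since $\overline{S_k}$ is compact, $f$ is continuous on $X_k\cap U$.

\smallskip
\noindent{\bf Step 2:} {\it Extension from $X_k$.}
Put $u_k=\int_{\overline{S_k}}\log|s|\,d\mu(s)$ and $T_k=\ddc u_k=\pi\int_{\overline{S_k}}[H_s]\,d\mu(s)$. Both $u_k$ and $u-u_k$ are upper semicontinuous, so both are continuous. On a compact set where $|s|\le C$ for all $s\in S$, the continuous functions $\int_{S\setminus\overline{S_k}}\log(|s|/C)\,d\mu(s)$ increase to $0$. By Dini's theorem, $u_k\to u$ uniformly on $\overline U$.

Clearly $\db(fT_k)=0$ on $U$. Multiply by smooth local approximations of $T_k^{n-2}$ and use (P1). This gives $\db(fT_k^{n-1})=0$.

Fix $c>0$, and take $k$ with $|u_k-u|<c$ on $\overline U$. Then $U_k=\{x\in U:u_k(x)<\psi(x)-2c\}$ is relatively compact in $U$ and contains $\{u<\psi-3c\}$. Corollary B, applied in the manifold $U$, gives $F\in\mathcal O(U_k)$ with $F=f$ on $U_k\cap\supp T_k^{n-1}$.

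\smallskip
\noindent{\bf Step 3:} {\it $F=f$ on $H_s\cap U_k$ for every $s\in S$.}
Let $\Gamma$ be a component of $H_s\cap U_k$. By (P1) and (P2), the measure $(\ddc u_k|_\Gamma)^{n-1}$ is nonzero and charges no proper analytic subset of $\Gamma$. It is carried by $\supp T_k^{n-1}$, because by (P1)
\[ \pi\,T_k^{n-1}\wedge[H_s]=\lim_{m\to\infty}T_k^{n-1}\wedge\ddc\max(\log|s|,-m). \]
Hence $F=f$ on $\Gamma$.

We have extended $f$ to $\{u<\psi-3c\}$ for every $c>0$. Since $\bigcup_s H_s$ contains $\supp(\ddc u)^{n-1}$, Lemma \ref{unique} shows that these extensions are unique and glue together. \hfill$\square$

\subsection{Proof of Corollary E}
Write the hyperplanes as zero sets of functions $s(z)=a\cdot z-b$ with $|a|=1$. These functions form a compact set $S$. Lift $\mu$ to $S$, so that $u(z)=\int\log\dist(z,H)\,d\mu(H)$. By the bound on $\mu$, the continuous functions $\int\max(\log|s|,-m)\,d\mu$ converge uniformly to $u$. So $u$ is continuous and $u\ge\int\log^+|s|\,d\mu-C'$ for some constant $C'$.

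For every unit vector $e$ we have $\int|a\cdot e|\,d\mu>0$, and by compactness these integrals are bounded below by a positive constant. Hence $u(z)\to+\infty$ as $z\to\infty$. Apply Theorem D with $\psi$ an arbitrarily large constant. \hfill$\square$

\subsection{Proof of Corollary F}
Measure lengths and areas with the Fubini--Study metric of $\P^2$. By Ahlfors' lemma there are discs $\Delta_j\subset\C$ such that the length of $\xi^+|_{\partial\Delta_j}$, divided by the area $a_j$ of $\xi^+|_{\Delta_j}$, tends to $0$. A subsequence of $R_j=a_j^{-1}\xi^+_*[\Delta_j]$ converges to a nonzero closed positive current on $\P^2$ supported in $\overline{J^+}$. Every such current is a multiple of the Green current. This is a theorem of Forn\ae ss and Sibony; see \cite[Theorem 6.5]{DS}.

Since $f\circ\xi^+$ is holomorphic, $\db(fR_j)$ consists of a boundary term only, and it tends to $0$ on $\C^2$. Since $f$ is continuous on $J^+$, we get $\db(f\,\ddc G^+)=0$. In the same way $\db(f\,\ddc G^-)=0$. The function $u=G^++G^-$ is a continuous psh exhaustion of $\C^2$, and $\supp\ddc u=J^+\cup J^-$. So Corollary B gives the first assertion.

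For the second, apply the first to the components of $\Phi$, and also to those of $\Phi^{-1}$ with the curves $\Phi\circ\xi^\pm$. By uniqueness, the two extensions are inverse to each other. \hfill$\square$

\medskip
We close with what these results leave open.

\smallskip
1. Theorem A is proved for functions and sections of vector bundles. For mappings into general spaces we have only the local Theorem C. In particular, our results do not contain the full theorem of \cite{Ng1}. Does Theorem A hold for mappings into every space with the Hartogs extension property? The argument of Section 7 does not apply, because the extension already constructed may leave a given chart of the target at points close to $X$.

\smallskip
2. Does Part 2) of Theorem C have an analogue for potentials that are merely continuous? That is, if $T^n=0$ near $x\in X$, is there always a continuous function near $x$ which is holomorphic along $T^{n-1}$ and has no holomorphic extension?

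\end{document}
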